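\documentclass{llncs}
\usepackage{amsmath,amssymb,enumitem}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\qn}{\operatorname{qn}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon

\title{A Sublinear Bound on the Queue-Number of All Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Graphs with $m$ edges have queue-number $O(\sqrt m)$, while acyclic digraphs may need $\Omega(m)$ queues. Felsner, Ueckerdt and Wille asked whether posets behave like graphs in this respect. We prove that every poset with $m$ cover relations has queue-number at most $m^{2/3}(\log m)^{O(1)}$. To our knowledge, no bound of the form $o(m)$ was known. The result follows from a general principle that turns bounds in terms of the width into bounds in terms of $m$. The same principle gives the bound $m^{1/2+o(1)}$, whose exponent is optimal, for posets without two long incomparable chains and for posets whose cover graphs embed in a fixed surface.
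\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a finite poset. We write $a\prec b$, and call this pair a \emph{cover} with \emph{lower end} $a$ and \emph{upper end} $b$, if $a<b$ and no element lies strictly between the two. The covers are the edges of the \emph{cover graph} $G_P$. Given a linear extension $L$ of $P$, covers $a_1\prec b_1,\ldots,a_k\prec b_k$ form a \emph{rainbow} of size $k$ if
\[
 a_1<_L\cdots<_L a_k<_L b_k<_L\cdots<_L b_1 .
\]
The \emph{queue-number} $\qn(P)$ is the minimum, over all linear extensions, of the size of a largest rainbow. The notion is due to Heath and Pemmaraju~\cite{HP}. It is modelled on the queue-number of a graph~\cite{HR}, where every vertex ordering is allowed.

Much of the work on this parameter concerns the \emph{width} $w$ and the \emph{height} $h$, that is, the largest sizes of an antichain and of a chain. Heath and Pemmaraju showed that $\qn(P)\leq w^2$, and Alam et al.~\cite{ABGKP} lowered this to $(w-1)^2+1$. Quadratic growth is unavoidable: Felsner, Ueckerdt and Wille~\cite{FUW} found posets with queue-number at least $w^2/8$, and Zhang~\cite{Z} reached $(1/4-o(1))w^2$. For \emph{planar posets}, those with a crossing-free diagram, Knauer, Micek and Ueckerdt~\cite{KMU} proved the bound $3w-2$. They also reduced a bound of $O(h)$ to the boundedness of the queue-number of planar graphs, which was later established in~\cite{DJMMUW}.

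Far less is known about how the queue-number depends on the size of the poset. The paper~\cite{KMU} ends with the following problem.

\begin{conjecture}[Heath and Pemmaraju~\cite{HP}]\label{conj:planar}{\ \\}
If $P$ is a planar poset with $n$ elements, then $\qn(P)\leq\lceil\sqrt n\rceil$.
\end{conjecture}

For graphs, a bound of this order does not need planarity. A random vertex ordering shows that every graph with $m$ edges has queue-number $O(\sqrt m)$, see Dujmovi\'c and Wood~\cite{DW}. This suggests a much more general problem.

\begin{question}[Felsner, Ueckerdt and Wille~\cite{FUW}]\label{q:main}{\ \\}
Do random linear extensions give a similar bound for all posets with $m$ covers?
\end{question}

Nothing of the kind holds for topological orderings of acyclic digraphs. A directed path on $2k+1$ vertices with $k$ nested chords has $3k$ edges, and its only topological ordering has a rainbow of size $k$. Any sublinear bound therefore has to use the absence of transitive edges. The bounds above do not help, since the width and the height can both be linear in $m$. Our main result is a sublinear bound with no assumption on the poset.

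\begin{theorem}\label{thm:main}
Every poset with $m\geq2$ covers has queue-number $O(m^{2/3}\log^{17}m)$.
\end{theorem}

The proof uses a random linear extension with a non-uniform distribution. It stops short of the exponent $1/2$ suggested by Question~\ref{q:main}, and the loss comes only from the square in the bound $w^2$. To make this precise, call a poset \emph{$(c,\alpha)$-tame} if in each of its linear extensions, every rainbow whose ends form a subposet of width $w$ has size at most $cw^\alpha$. The argument of Heath and Pemmaraju shows that all posets are $(1,2)$-tame.

\begin{theorem}\label{thm:transfer}
Fix $c\geq1$ and $1\leq\alpha\leq2$. Every $(c,\alpha)$-tame poset with $m$ covers has queue-number at most $m^{\alpha/(\alpha+1)+o(1)}$.
\end{theorem}

For $\alpha=1$ this gives the exponent $1/2$, and we present two classes to which it applies. A poset is \emph{$(r+r)$-free} if it has no two chains of size $r$ such that each element of one is incomparable to each element of the other. For $r=2$ these are the interval orders.

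\begin{theorem}\label{thm:classes}
Fix $r\geq2$ and $g\geq0$.
\begin{enumerate}[label=(\roman*)]
\item The largest queue-number of an $(r+r)$-free poset with at most $m$ covers is $m^{1/2+o(1)}$.
\item The largest queue-number of a poset with $n$ elements whose cover graph has Euler genus at most $g$ is $n^{1/2+o(1)}$.
\end{enumerate}
\end{theorem}

Part~(ii) does not prove the exact bound of Conjecture~\ref{conj:planar}. It shows that the conjectured exponent is correct on every surface, with no condition on the diagram.

\paragraph{Outline of the proof.}
For each of several scales $s$, we slice the poset into clusters that can be moved independently, and we give every cluster a random shift. The position of an element is the sum of its positions at all scales. At scale $s$, each cluster has weight $O(s)$ outside an exceptional set, and a random sample of the exceptional set has small width.

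Now suppose there are $k$ nested bundles of $s$ covers each. By tameness, few bundles lie mostly inside the exceptional set. Many covers in the other bundles would have missed their bundle had one shift been slightly different. So many hits can only occur together with many more near misses, and these form fewer but much larger nested bundles. Repeating this step turns a large rainbow into more than $m$ covers.

\paragraph{Organization of the paper.}
Section~\ref{sec:clusters} constructs the clusters, and Section~\ref{sec:random} defines the random linear extension. In Section~\ref{sec:general} we prove Theorems~\ref{thm:main} and~\ref{thm:transfer}. Theorem~\ref{thm:classes} is derived in Section~\ref{sec:classes}.

\section{Slicing a Poset into Light Clusters}
\label{sec:clusters}

Until the end of Section~\ref{sec:general}, $P$ is a poset with $m$ covers, $m$ is sufficiently large, and $\ell=\lceil\log_2m\rceil$. Isolated elements do not affect the queue-number, so we assume there are none. Thus $P$ has $n\leq2m$ elements. We write $\up v=\{u\in P: u\geq v\}$, and $\deg(v)$ is the degree of $v$ in $G_P$.

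A map $\lambda\colon P\to\mathbb Z$ is \emph{monotone} if $u<v$ implies $\lambda(u)\leq\lambda(v)$. Join two elements if they are comparable and have the same value of $\lambda$. The components of the resulting graph are the \emph{clusters} of $\lambda$.

\begin{lemma}\label{lem:clusters}
Let $s,H$ be positive integers, and give each element $v$ the weight $\omega(v)=\min\{\deg(v),s\}$. There are a set $X\subseteq P$ and a monotone map $\lambda$ with values between $0$ and $O(H\ell^2)$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every cluster $Q$ of $\lambda$ satisfies $\omega(Q\cap X)\leq2s$.
\item Let $E_1,\ldots,E_k$ be sets of at least $s/2$ covers each. Suppose that none of these covers has an end in $X$, and that covers from different sets have no common end. Then one can choose a cover from each set so that the ends of the chosen covers form a subposet of width
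\[
 O\Big(\Big(\frac{m}{Hs}+1\Big)\ell^2\Big).
\]
\end{enumerate}
\end{lemma}

The use of geometric random variables in~(i) is inspired by the graph decompositions of Linial and Saks~\cite{LS}. For~(ii) we use the container argument of Kleitman and Winston~\cite{KW}.

\begin{proof}
Call a set $A\subseteq P$ \emph{sparse} if $\omega(\up v\cap A)\leq2s$ for all $v\in A$. For $j=1,\ldots,H$, let $A_j$ be a sparse set of maximum weight in $P\setminus(A_1\cup\cdots\cup A_{j-1})$. Put
\[
 X=A_1\cup\cdots\cup A_H,\qquad Z=P\setminus X,\qquad W=2m/H .
\]
A sparse subset of $Z$ weighs no more than any of the sets $A_j$. Since $\omega(P)\leq2m$, it has weight at most $W$.

\paragraph{A first slicing.}
Define
\[
 \varphi(v)=\sum_{j=1}^H\min\{3s,\ \omega(\up v\cap A_j)\},
 \qquad
 \lambda_0(v)=3H-\lfloor\varphi(v)/s\rfloor .
\]
No term of $\varphi$ increases when we go up in $P$, so $\lambda_0$ is monotone, with values in $\{0,\ldots,3H\}$. We claim that for every $v\in P$,
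\begin{equation}\label{eq:light}
 \omega(Y_v)\leq2s,\quad\text{where } Y_v=\{y\in X\cap\up v:\lambda_0(y)=\lambda_0(v)\}.
\end{equation}
Every $y\in Y_v$ satisfies $\varphi(v)-\varphi(y)<s$. If $y\in Y_v\cap A_j$, then the $j$-th term of $\varphi(y)$ is at most $2s$, so the $j$-th term of $\varphi(v)$ is less than $3s$. This term is therefore not truncated at $v$, nor at any element above $v$.

Assume $Y_v\neq\emptyset$ and let $z$ be a maximal element of $Y_v$. Every other $y\in Y_v$ lies in $\up v\setminus\up z$, and hence contributes $\omega(y)$ to $\varphi(v)-\varphi(z)$. Thus $\omega(Y_v\setminus\{z\})<s$. Together with $\omega(z)\leq s$, this proves~\eqref{eq:light}.

\paragraph{Proof of (i).}
Give the elements independent random labels from $\{0,1,2,\ldots\}$, where label $j$ has probability $2^{-j-1}$. For $v\in P$, let $\mu(v)$ be the largest label in
\[
 D_v=\{u\leq v:\lambda_0(u)=\lambda_0(v)\}.
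\]
If only one element of $D_v$ has this label, call it the \emph{center} of $v$ and put $\nu(v)=2\mu(v)$. Otherwise put $\nu(v)=2\mu(v)+1$.

If $u<v$ and $\lambda_0(u)=\lambda_0(v)$, then $D_u\subseteq D_v$, and so $\nu(u)\leq\nu(v)$. If moreover $\nu(u)=\nu(v)$, then either neither element has a center or both have the same center.

Each element $v$ has a center with probability at least $1/2$. To see this, fix an ordering of $D_v$, and in each labeling of $D_v$ raise the first largest label by one. This map is injective, it halves the probability of a labeling, and it always produces a unique largest label.

Repeat the experiment $\ell+3$ times independently, obtaining maps $\nu_1,\ldots,\nu_{\ell+3}$. With probability at least $3/4$, every element has a center in some round. With probability $1-o(1)$, all labels are at most $2\ell$. Fix an outcome with both properties, let $M=(\ell+3)(4\ell+1)+1$, and define
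\[
 \lambda=M\lambda_0+\nu_1+\cdots+\nu_{\ell+3}.
\]
The sum of the $\nu_j$ is less than $M$, so $\lambda$ is monotone, and its values are $O(H\ell^2)$. Comparable elements with the same value of $\lambda$ agree in $\lambda_0$ and in every $\nu_j$.

Given a cluster $Q$, take a round in which some element of $Q$ has a center $v$. As $Q$ is connected, all its elements have the center $v$ in this round. Hence $Q\cap X\subseteq Y_v$, and~\eqref{eq:light} gives~(i).

\paragraph{Proof of (ii).}
For $Y\subseteq Z$ and $v\in Y$, let $d_Y(v)=\omega(\up v\cap Y)$. The elements of $Y$ with a given value of $\lfloor d_Y/s\rfloor$ form a sparse set $A$. Indeed, if $v\in A$ and $z$ is maximal in $\up v\cap A$, then
\[
 \omega(\up v\cap A)\leq d_Y(v)-d_Y(z)+\omega(z)<2s .
\]
It follows that $\omega(Y)\leq W(1+\max d_Y/s)$. In particular,
\begin{equation}\label{eq:dense}
 \omega(Y)>2W\quad\Longrightarrow\quad \max d_Y>\frac{s}{2W}\,\omega(Y).
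\end{equation}

Given an antichain $I\subseteq Z$, start with $Y=Z$ and repeat the following while $\omega(Y)>2W$. Take an element $v\in Y$ maximizing $d_Y$, breaking ties by a fixed rule. If $v\in I$, then \emph{record} $v$ and delete $\up v$ from $Y$. Otherwise delete only $v$. Call the final set $Y$ the \emph{container} of $I$. It has weight at most $2W$, and since $I$ is an antichain, it contains all unrecorded elements of $I$.

By~\eqref{eq:dense}, each recording step multiplies $\omega(Y)$ by at most $e^{-s/(2W)}$. So the number of recorded elements is at most
\[
 p=1+\frac{2W}{s}\ln(2m).
\]
The set of recorded elements determines the whole run. Hence there are at most $(n+1)^p$ containers.

Now choose a cover from each $E_j$, uniformly and independently. An element $v$ is an end of a chosen cover with probability at most $\min\{1,2\deg(v)/s\}\leq2\omega(v)/s$. For a container $Y$, the number $N_Y$ of chosen covers with an end in $Y$ is thus a sum of independent indicator variables, with mean at most $4W/s$. Therefore $\E\,2^{N_Y}\leq e^{4W/s}$.

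By Markov's inequality and a union bound, some choice has $N_Y=O(p\ell)$ for all containers $Y$. An antichain among the ends of the chosen covers has at most $p$ recorded elements and at most $2N_Y$ elements in its container $Y$. Its size is therefore $O(p\ell)$, as claimed.
\end{proof}

\section{A Random Linear Extension}
\label{sec:random}

The construction has two parameters, a real number $K$ with $1\leq K\leq m$ and an integer $C\geq1$. Our aim is to exclude rainbows of size at least $K$. All estimates below are uniform in $K$ and $C$. For $i\geq0$ put
\begin{equation}\label{eq:parameters}
 k_i=\frac{K}{(8C\ell^6)^i},\qquad s_i=(C^2\ell^3)^i .
\end{equation}
Let $t$ be the least index with $k_t<C\ell^{10}$, and note that $t\leq\ell/2$. For $0\leq i<t$ put
\[
 H_i=\Big\lfloor\frac{k_i}{C\ell^{10}}\Big\rfloor\geq1,\qquad
 \epsilon_i=\frac1{H_i\ell^4}.
\]
Apply Lemma~\ref{lem:clusters} with $s_i$ and $H_i$ to obtain a set $X_i$ and a map $\lambda^{(i)}$. We call the clusters of $\lambda^{(i)}$ the \emph{$i$-clusters}, and write $Q_i(v)$ for the one containing $v$.

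For each $i<t$ and each $i$-cluster $Q$, let $x_{i,Q}$ be an exponential random variable with mean $1$. For each element $v$, let $y_v$ be uniform in $[0,1)$. All these variables are independent. Let $\pi(v)\in\{1,\ldots,n\}$ be the position of $v$ in some fixed linear extension, and define
\[
 f(v)=\frac{\pi(v)-y_v}{n}+\sum_{i=0}^{t-1}\epsilon_i\big(2\ell\,\lambda^{(i)}(v)+x_{i,Q_i(v)}\big).
\]

\begin{lemma}\label{lem:valid}
With probability $1-o(1)$, the values of $f$ lie in $[0,\ell)$, any two of them differ by more than $m^{-4}$, and sorting by $f$ gives a linear extension of $P$.
\end{lemma}

\begin{proof}
With probability at least $1-nte^{-2\ell}$, every $x_{i,Q}$ is less than $2\ell$. Each of the $t+1$ terms of $f$ then lies in $[0,1]$, so $f$ takes values in $[0,\ell)$. Let $u<v$. The first term of $f$ is strictly larger at $v$ than at $u$. The term with index $i$ is larger at $v$ if $\lambda^{(i)}(u)<\lambda^{(i)}(v)$. Otherwise $u$ and $v$ lie in the same $i$-cluster, and this term is the same for both. Hence $f(u)<f(v)$.

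For distinct $u,v$, conditioning on all variables except $y_v$ shows that the event $|f(u)-f(v)|\leq m^{-4}$ has probability at most $2nm^{-4}$. The sum over all pairs is at most $8/m$.
\end{proof}

We represent a cover $a\prec b$ by the \emph{point} $(f(a),f(b))$. From now on, an \emph{interval} is a set $[x,y)$ with $0\leq x<y\leq\ell$, where $x$ and $y$ are multiples of $m^{-4}$. A \emph{box} is a product of two intervals. For a subset $\cB$ of the plane, $N(\cB)$ is the number of covers whose points lie in $\cB$.

For each $i<t$, label the $i$-clusters with distinct binary strings of length $\ell+1$. A \emph{selector} is the set of all $i$-clusters that have a given digit in a given position. There are at most $2\ell+2$ selectors. Every $i$-cluster $Q$ lies in some selector, and if $Q'\neq Q$, then some selector contains $Q$ but not $Q'$.

An \emph{$i$-test} consists of
\begin{itemize}
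\item a selector $\cS$ of $i$-clusters,
\item a \emph{step} $\Delta\leq\epsilon_i/C$ of the form $2^jm^{-4}$, where $j\geq0$ is an integer, and
\item two sets $\cA$ and $\cB$, each a union of at most $k_i/\ell^4$ boxes.
\end{itemize}
The family of all tests does not depend on the random variables. Given a test, a cover \emph{belongs} to $Q\in\cS$ if $Q$ is the only member of $\cS$ that contains an end of it. Such a cover is \emph{fragile} if its point lies in $\cA$ and, for each $j=1,\ldots,C$, adding $j\Delta$ to the values of $f$ on $Q$ moves this point into $\cB\setminus\cA$. Let $U_Q$ be the minimum of $2s_i$ and the number of fragile covers belonging to $Q$.

The next lemma says that many fragile covers in $\cA$ force many more covers in $\cB$.

\begin{lemma}\label{lem:fragile}
With probability $1-o(1)$, for all $i<t$ and all $i$-tests,
\begin{equation}\label{eq:fragile}
 \sum_{Q\in\cS}U_Q\ \leq\ \frac{12\,N(\cB)}{C}+\frac{864\,k_is_i}{\ell^3}.
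\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and an $i$-test, and write $k=k_i$, $s=s_i$ and $x_Q=x_{i,Q}$. Condition on all variables except the $x_Q$ with $Q\in\cS$. The point of a cover belonging to $Q$ then depends only on $x_Q$. So $U_Q=U_Q(x_Q)$ is a function of $x_Q$, which we extend by zero to negative arguments.

Put $\delta=\Delta/\epsilon_i\leq1/C$. Adding $\delta$ to $x_Q$ adds $\Delta$ to the values of $f$ on $Q$. Define
\[
 V_Q(x)=\sum_{j=1}^{C}U_Q(x-j\delta).
\]
A cover that is fragile for the value $x-j\delta$ has its point in $\cB$ for the value $x$. It cannot be fragile for two of the values $x-\delta,\ldots,x-C\delta$, because being fragile for the smaller one puts its point outside $\cA$ for the larger one. As each cover belongs to at most one cluster, we get
\begin{equation}\label{eq:V}
 \sum_{Q\in\cS}V_Q(x_Q)\leq N(\cB).
\end{equation}

The variables $u_Q=U_Q(x_Q)/(2s)$ and $v_Q=V_Q(x_Q)/(2sC)$ lie in $[0,1]$. Since $x_Q$ is exponential, $\E\,U_Q(x_Q-j\delta)=e^{-j\delta}\,\E\,U_Q(x_Q)$. As $j\delta\leq1$, it follows that $\E\,v_Q\geq\E\,u_Q/3$. For $u,v\in[0,1]$ we have
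\[
 e^{u/12-v}\leq\Big(1+\frac u6\Big)\Big(1-\frac v2\Big)\leq1+\frac u6-\frac v2,
\]
and hence $\E\exp(u_Q/12-v_Q)\leq1$. These variables are independent for different $Q$, so Markov's inequality gives
\[
 \Pr\Big[\sum_{Q\in\cS}\Big(\frac{u_Q}{12}-v_Q\Big)>\frac{36k}{\ell^3}\Big]
 \leq e^{-36k/\ell^3}\leq m^{-36k/\ell^4}.
\]
Outside this event, multiplying by $24s$ and using~\eqref{eq:V} yields~\eqref{eq:fragile}.

There are fewer than $m^{17}$ boxes and $O(\ell^2)$ pairs $(\cS,\Delta)$. Since $k\geq\ell^4$, the number of $i$-tests is at most $m^{35k/\ell^4}$. Thus~\eqref{eq:fragile} fails for some $i$ and some $i$-test with probability at most $t/m$.
\end{proof}

\section{General Posets}
\label{sec:general}

A \emph{staircase} is a sequence of boxes $I_1\times J_1,\ldots,I_q\times J_q$ whose intervals are pairwise disjoint and appear from left to right in the order
\[
 I_1,\ldots,I_q,J_q,\ldots,J_1 .
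\]
It is a \emph{$(k,s)$-staircase} if $q\geq k$ and each box contains the points of at least $s$ covers. Covers taken from distinct boxes form a rainbow in the order given by $f$. To \emph{merge} consecutive boxes means to replace them by the smallest box containing them all. The result is again a staircase.

\begin{proposition}\label{prop:main}
Fix $c\geq1$ and $1\leq\alpha\leq2$, and let $P$ be $(c,\alpha)$-tame with $m$ sufficiently large. If the parameters in~\eqref{eq:parameters} satisfy
\begin{equation}\label{eq:condition}
 k_i^{1+1/\alpha}\,s_i\geq mC\ell^{13}\qquad\text{for } i=0,\ldots,t,
\end{equation}
then $\qn(P)<K$.
\end{proposition}

\begin{proof}
Fix an outcome for which the conclusions of Lemmas~\ref{lem:valid} and~\ref{lem:fragile} hold. Suppose that the linear extension given by $f$ has a rainbow of size at least $K$. Its ends lie in distinct intervals of length $m^{-4}$, so there is a $(k_0,s_0)$-staircase.

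On the other hand, there is no $(k_t,s_t)$-staircase. Indeed, $k_t^{1/\alpha}<C\ell^{10}$, so~\eqref{eq:condition} gives $k_ts_t>m$. Hence for some $i<t$ there is a $(k_i,s_i)$-staircase but no $(k_{i+1},s_{i+1})$-staircase. We will construct an $i$-test that violates~\eqref{eq:fragile}. Write $k,s,H,\epsilon,X$ for $k_i,s_i,H_i,\epsilon_i,X_i$.

Keep $q$ boxes of the $(k,s)$-staircase, where $q$ is the largest multiple of $C\ell^6$ not exceeding $k$, and call them \emph{small}. Since $k\geq C\ell^{10}$, we have $q=(1-o(1))k$. \emph{Mark} exactly $s$ covers in each small box. Merge the small boxes in groups of $\ell^4$ into \emph{medium} boxes, and merge these in groups of $C\ell^2$ into \emph{large} boxes. We now discard small boxes for four reasons.

\begin{enumerate}[label=(\alph*)]
\item Discard a small box if at least $s/2$ of its marked covers have no end in $X$. By Lemma~\ref{lem:clusters}(ii), we can choose one cover from each of these boxes so that the ends have width
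\[
 O\Big(\Big(\frac{m}{Hs}+1\Big)\ell^2\Big)
 =O\Big(\frac{mC\ell^{12}}{ks}+\ell^2\Big)=o(k^{1/\alpha}).
\]
The last step uses~\eqref{eq:condition} and $k^{1/\alpha}\geq\ell^5$. The chosen covers form a rainbow. As $P$ is tame, only $o(k)$ small boxes are discarded.

\item Call a medium box \emph{long} if one of its intervals is longer than $\epsilon/(2C)$, and discard the small boxes inside long boxes. The intervals of the medium boxes are disjoint subsets of $[0,\ell)$. So there are at most $2C\ell/\epsilon\leq2k/\ell^5$ long boxes, and they contain at most $2k/\ell$ small boxes.

\item Let $[x,y)$ be an interval of a medium box, and let $z$ be the right endpoint of the corresponding interval of its large box. Call $[x,y)$ \emph{cramped} if $z-y<2C(y-x)$. Discard the small boxes inside medium boxes that have a cramped interval.

A cramped interval satisfies $z-y<\big(1-\frac1{2C+1}\big)(z-x)$, and we always have $m^{-4}\leq z-x\leq\ell$. Hence each interval of a large box contains only $O(C\ell)$ cramped intervals. A large box contains $C\ell^2$ medium boxes, so $O(k/\ell)$ small boxes are discarded.

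\item Call a large box \emph{rich} if it contains the points of at least $s_{i+1}$ covers, marked or not. Discard the small boxes inside rich boxes. By the choice of $i$, there are fewer than $k_{i+1}$ rich boxes. They contain fewer than $k_{i+1}C\ell^6=k/8$ small boxes.
\end{enumerate}

At least $k/2$ small boxes survive. Let $F$ be the set of marked covers in surviving boxes that have an end in $X$. By~(a), $|F|\geq ks/4$.

Let $\cA$ be the union of all medium boxes, and let $\cB$ be the union of the large boxes that are not rich. Each is a union of at most $k/\ell^4$ boxes, and
\begin{equation}\label{eq:poor}
 N(\cB)\leq\frac{k}{C\ell^6}\,s_{i+1}=\frac{Cks}{\ell^3}.
\end{equation}

Consider a cover $e\in F$, and let $I\times J$ be its medium box. Choose an end of $e$ in $X$, and let $Q_e$ be the $i$-cluster containing this end. Choose a selector $\cS_e$ for which $e$ belongs to $Q_e$. One or both ends of $e$ lie in $Q_e$; call the corresponding intervals among $I,J$ \emph{active}. Let $d$ be the smallest length of an active interval, and choose $\Delta_e=2^jm^{-4}$ with $j\geq 0$ and $d\leq\Delta_e<2d$. By~(b), $\Delta_e\leq\epsilon/C$.

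We claim that $e$ is fragile for the test $(\cS_e,\Delta_e,\cA,\cB)$. Its point lies in $\cA$. Add one of $\Delta_e,2\Delta_e,\ldots,C\Delta_e$ to the values of $f$ on $Q_e$. The point leaves $I\times J$, because $\Delta_e\geq d$. It does not enter another medium box, because in a staircase this would require one coordinate to decrease. Finally, each moving coordinate increases by less than $2C$ times the length of its active interval. By~(c) the point stays in its large box, which by~(d) is part of $\cB$. This proves the claim.

There are $O(\ell^2)$ pairs consisting of a selector and a step. So one pair $(\cS,\Delta)$ is chosen by all covers in some set $F'\subseteq F$ of size $\Omega(ks/\ell^2)$. All marked covers at an element $v$ lie in the same small box, so there are at most $\min\{\deg(v),s\}$ of them. By Lemma~\ref{lem:clusters}(i), each $i$-cluster therefore equals $Q_e$ for at most $2s$ covers $e\in F'$. For the test $(\cS,\Delta,\cA,\cB)$ we obtain
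\[
 \sum_{Q\in\cS}U_Q\geq|F'|=\Omega(ks/\ell^2).
\]
By~\eqref{eq:fragile} and~\eqref{eq:poor}, the same sum is at most $876\,ks/\ell^3$. This is a contradiction for large $m$.
\end{proof}

It remains to choose the parameters. The following observation is the argument of Heath and Pemmaraju~\cite{HP}, applied to the ends of a rainbow. It is the only place in the proof of Theorem~\ref{thm:main} where we use that covers are not implied by transitivity.

\begin{lemma}\label{lem:tame}
For any two covers in a rainbow, the lower ends are incomparable or the upper ends are incomparable. Consequently, every poset is $(1,2)$-tame.
\end{lemma}

\begin{proof}
Let $a\prec b$ and $a'\prec b'$ with $a<_La'<_Lb'<_Lb$. If both pairs of ends were comparable, then $a<a'<b'<b$ in $P$, contradicting $a\prec b$.

If the ends of a rainbow have width $w$, partition them into $w$ chains by Dilworth's Theorem~\cite{D}. By the first statement, each ordered pair of chains carries at most one cover of the rainbow.
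\end{proof}

\begin{proof}[Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:main} with $c=1$, $\alpha=2$,
\[
 C=512\,\ell^{12}\qquad\text{and}\qquad K=(mC\ell^{13})^{2/3}=64\,m^{2/3}\ell^{50/3}.
\]
For large $m$ we have $K\leq m$. When $i$ increases by one, $k_i^{3/2}s_i$ is multiplied by
\[
 \frac{C^2\ell^3}{(8C\ell^6)^{3/2}}=1 .
\]
So~\eqref{eq:condition} holds for all $i$, and $\qn(P)<K=O(m^{2/3}\log^{17}m)$.
\end{proof}

\begin{proof}[Theorem~\ref{thm:transfer}]
Let $b=\lceil\sqrt\ell\rceil$ and $C=2^b$, and define $K$ by
\[
 K^{1+1/\alpha}=mC\ell^{13}(64\ell^9)^b .
\]
Then $K=m^{\alpha/(\alpha+1)+o(1)}$, so $K\leq m$ for large $m$. Since $C^b\geq m$, we have $t\leq b$. When $i$ increases by one, $k_i^{1+1/\alpha}s_i$ is multiplied by at least
\[
 \frac{C^2\ell^3}{(8C\ell^6)^2}=\frac1{64\ell^9}.
\]
Thus~\eqref{eq:condition} holds, and Proposition~\ref{prop:main} gives $\qn(P)<K$.
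\end{proof}

\section{Posets with Rainbows Linear in the Width}
\label{sec:classes}

We now show that both classes in Theorem~\ref{thm:classes} are tame with $\alpha=1$. For the first class the reason is that it has few incomparable pairs. This is known, for instance from the pathwidth bound of Dujmovi\'c, Joret and Wood~\cite{DJW}, and we include a direct count.

\begin{proposition}\label{prop:free}
Every $(r+r)$-free poset is $(4r,1)$-tame.
\end{proposition}

\begin{proof}
Consider a rainbow of size $k$, and partition its $2k$ ends into $w$ chains, where $w$ is their width. Let $u_1<\cdots<u_p$ and $v_1<\cdots<v_q$ be two of these chains.

Suppose that $i\leq i'$ and $j\leq j'$, that $u_i$ is incomparable to $v_{j'}$, and that $u_{i'}$ is incomparable to $v_j$. By transitivity, each of $u_i,\ldots,u_{i'}$ is then incomparable to each of $v_j,\ldots,v_{j'}$. So for each value of the sum $i+j$, at most $r-1$ pairs $u_i,v_j$ are incomparable. The two chains thus have at most $(r-1)(p+q)$ incomparable pairs.

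Summing over all pairs of chains gives at most $2k(r-1)(w-1)$ incomparable pairs of ends. By Lemma~\ref{lem:tame}, there are at least $\binom k2$ such pairs. Hence $k\leq4(r-1)(w-1)+1\leq4rw$.
\end{proof}

The next statement is a version for surfaces of the bound $4w-1$ that Heath and Pemmaraju~\cite{HP} obtained for planar posets.

\begin{proposition}\label{prop:genus}
If $G_P$ has Euler genus at most $g$, then $P$ is $(4+2g,1)$-tame.
\end{proposition}

\begin{proof}
Consider a rainbow whose ends have width $w$. Let $D$ be the initial segment of the linear extension that ends with the last lower end. Direct the edges of $G_P$ upwards. By Dilworth's Theorem, the lower ends lie on at most $w$ directed paths inside $D$, and the upper ends lie on at most $w$ directed paths outside $D$. These paths may intersect, so we first make them disjoint on the surface.

Thicken the vertices of the embedding to discs and the edges to bands. In each band draw disjoint directed strands, one for each path using that edge. Attach a short incoming strand to the disc where a path starts, and a short outgoing strand to the disc where it ends. Every disc now has equally many incoming and outgoing strands. Match them by disjoint chords inside the disc, by repeatedly joining an incoming and an outgoing strand that are consecutive among the unmatched ones.

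The strands and chords form disjoint curves. Each follows a directed walk in $G_P$, so none is closed and each visits a chain of $P$. There are at most $2w$ curves, and each stays inside $D$ or outside $D$.

The band of a rainbow cover contains no strand, since it leaves $D$. The disc at either end of it contains a chord and meets no other rainbow cover. Extend each rainbow cover into both discs until it first meets a curve, and contract every curve to a point. This gives a bipartite graph on at most $2w$ vertices, embedded in the same surface, with one edge for each rainbow cover. By Lemma~\ref{lem:tame} it has no parallel edges. By Euler's formula it has at most $4w+2g\leq(4+2g)w$ edges.
\end{proof}

\begin{proof}[Theorem~\ref{thm:classes}]
The upper bounds follow from Theorem~\ref{thm:transfer} together with Propositions~\ref{prop:free} and~\ref{prop:genus}. In~(ii) we also use that $m\leq3n+3g$.

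For the lower bound in~(i), place an antichain of size $q=\lfloor\sqrt m\rfloor$ entirely below another antichain of size $q$. This poset is $(2+2)$-free and has $q^2$ covers, and each of its linear extensions has a rainbow of size $q$. For~(ii), Heath and Pemmaraju~\cite{HP} constructed planar posets with $n$ elements and queue-number $\Omega(\sqrt n)$.
\end{proof}

\section{Conclusions}

We have shown that the absence of transitive edges alone makes the queue-number polynomially smaller than the number of edges. In particular, posets with $n$ elements have queue-number at most $n^{2/3+o(1)}$ if their cover graphs have bounded degree or exclude a fixed minor. It also follows that a poset of width $w$ with queue-number $\Omega(w^2)$ has at least $w^{3-o(1)}$ covers, whereas the examples in~\cite{FUW} have exponential size.

The largest queue-number of a poset with $m$ covers now lies between $\Omega(m^{1/2})$ and $m^{2/3+o(1)}$, and we do not know the correct exponent. Our proof bounds the rainbows outside $X$ by Lemma~\ref{lem:tame}, which holds in every linear extension. Choosing the order outside $X$ with care is the natural way to attempt an improvement.

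\begin{question}
What is the least $\beta$ such that every poset with $m$ covers has queue-number at most $m^{\beta+o(1)}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABGKP}
J.~M. Alam, M.~A. Bekos, M.~Gronemann, M.~Kaufmann, and S.~Pupyrev.
Lazy queue layouts of posets.
arXiv:2008.10336, 2020.

\bibitem{D}
R.~P. Dilworth.
A decomposition theorem for partially ordered sets.
\emph{Ann. of Math.}, 51:161--166, 1950.

\bibitem{DJMMUW}
V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood.
Planar graphs have bounded queue-number.
\emph{J. ACM}, 67(4), 2020.

\bibitem{DJW}
V.~Dujmovi\'c, G.~Joret, and D.~R. Wood.
An improved bound for First-Fit on posets without two long incomparable chains.
\emph{SIAM J. Discrete Math.}, 26(3), 2012.

\bibitem{DW}
V.~Dujmovi\'c and D.~R. Wood.
On linear layouts of graphs.
\emph{Discrete Math. Theor. Comput. Sci.}, 6:339--358, 2004.

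\bibitem{FUW}
S.~Felsner, T.~Ueckerdt, and K.~Wille.
On the queue-number of partial orders.
In \emph{Graph Drawing and Network Visualization (GD 2021)}, LNCS 12868, pages 231--241, 2021.

\bibitem{HP}
L.~S. Heath and S.~V. Pemmaraju.
Stack and queue layouts of posets.
\emph{SIAM J. Discrete Math.}, 10(4):599--625, 1997.

\bibitem{HR}
L.~S. Heath and A.~L. Rosenberg.
Laying out graphs using queues.
\emph{SIAM J. Comput.}, 21(5):927--958, 1992.

\bibitem{KW}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles.
\emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{KMU}
K.~Knauer, P.~Micek, and T.~Ueckerdt.
The queue-number of posets of bounded width or height.
arXiv:1806.04489, 2018.

\bibitem{LS}
N.~Linial and M.~Saks.
Low diameter graph decompositions.
\emph{Combinatorica}, 13:441--454, 1993.

\bibitem{Z}
C.~Zhang.
A quadratic lower bound on the queue number of two-dimensional posets.
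arXiv:2612.19211, 2026.

\end{thebibliography}

\end{document}
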